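# A Direct Proof of the Rate Bound for Multi-User Millimeter Wave Hybrid Precoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid precoding lets a millimeter wave (mmWave) base station serve several users with few radio frequency (RF) chains. The main theorem of Alkhateeb, Leus, and Heath bounds the rate of each user in single-path channels in terms of the extreme singular values of the array response matrix. Its proof computes the normalized zero-forcing precoder and then invokes the Kantorovich inequality. This paper obtains the same bound from a single estimate of the distance between a point and a line, without computing the precoder or any matrix inverse. The companion bound on the limited feedback rate loss is also examined. It is shown to be false as stated, and a weaker substitute is proved.

## I. Introduction

Multi-user mmWave systems need both array gain and interference control. The two-stage algorithm of Alkhateeb, Leus, and Heath [1] gets the first from analog beamsteering and the second from digital zero-forcing. Its main guarantee, [1, Theorem 1], says that in single-path channels every user keeps at least a fraction $G$ of its single-user received power, where $G$ depends only on the condition number of the array response matrix.

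In [1] and its conference version [2], this fraction was first expressed through a diagonal entry of an inverse Gram matrix. The entry was then bounded by a lemma from [3], a case of the Kantorovich inequality [4]. In [5], [6], short proofs of that inequality were given. Inserting one of them into [1] yields the simplest earlier proof of the rate bound that we know. That proof, however, still has to compute the gain before bounding it.

The tools used here are classical. In [7], the distance of a rescaled frame operator from the identity was estimated, as is also done for Richardson iteration. In Gustafson's operator trigonometry [8], [9], the same quantity bounds the angle through which a positive matrix turns a vector, which gives an equivalent form of the Kantorovich inequality. Our distance estimate is the elementary half of Gustafson's min-max argument, and we claim no new matrix inequality. We combine it with a standard fact of frame theory, that the frame operator maps a dual basis vector back to the corresponding basis vector. Both facts are proved where they are used.

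The contributions are the following.

- Proving [1, Theorem 1], with the same constant and for any array geometry, by applying the distance estimate directly to the transmitted beam. This removes the computation of the gain.
- Showing that the rate loss theorem in [1, Sec. VI-A] is false as stated, and proving a bound that holds for each channel whose effective channel matrix is invertible.

Sections II and III recall the model and the algorithm. Section IV contains the whole proof of the main theorem. Section V treats limited feedback, and Section VI concludes.

Bold capitals denote matrices and bold lowercase letters denote vectors. The conjugate transpose is $(\cdot)^*$, the Euclidean norm is $\|\cdot\|$, and $\mathbf I$ is the identity.

## II. System Model

A base station (BS) with $N_{\rm BS}$ antennas sends one stream to each of $U$ mobile stations (MSs), each with $N_{\rm MS}$ antennas. The total power $P$ is split equally, the noise variance is $\sigma^2$, and $\mathsf{SNR}=P/\sigma^2$. Stream $u$ is sent on the unit-norm beam

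$$\mathbf f_u=\mathbf F_{\rm RF}\mathbf f_u^{\rm BB},$$

where $\mathbf F_{\rm RF}$ is the $N_{\rm BS}\times U$ analog precoder and $\mathbf f_u^{\rm BB}\in\mathbb C^U$ is a baseband precoder. MS $u$ applies a unit-norm analog combiner $\mathbf w_u$.

A single-path channel with complex gain $\alpha_u$, arrival angle $\theta_u$, and departure angle $\phi_u$ is

$$\mathbf H_u=\sqrt{N_{\rm BS}N_{\rm MS}}\;\alpha_u\,\mathbf a_{\rm MS}(\theta_u)\,\mathbf a_{\rm BS}^*(\phi_u),\tag{1}$$

where the array response vectors have unit norm. We write

$$\mathbf a_u=\mathbf a_{\rm BS}(\phi_u),\qquad \rho_u=\frac{\mathsf{SNR}}{U}N_{\rm BS}N_{\rm MS}|\alpha_u|^2,\qquad \mu_u=|\mathbf w_u^*\mathbf a_{\rm MS}(\theta_u)|.$$

With interference treated as noise, user $u$ achieves

$$R_u=\log_2\left(1+\frac{\rho_u\mu_u^2\,|\mathbf a_u^*\mathbf f_u|^2}{1+\rho_u\mu_u^2\sum_{n\ne u}|\mathbf a_u^*\mathbf f_n|^2}\right).\tag{2}$$

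## III. Two-Stage Hybrid Precoding Algorithm

Let $\mathcal F$ and $\mathcal W$ be beamsteering codebooks, that is, sets of BS and MS array response vectors. Algorithm 1 of [1] has two stages.

- **First stage.** For each $u$, choose $(\mathbf w_u,\mathbf v_u)\in\mathcal W\times\mathcal F$ to maximize $|\mathbf w_u^*\mathbf H_u\mathbf v_u|$. Set $\mathbf F_{\rm RF}=[\mathbf v_1,\dots,\mathbf v_U]$.
- **Second stage.** MS $u$ reports an exact or quantized version $\widehat{\mathbf h}_u$ of its effective channel, the row vector $\overline{\mathbf h}_u=\mathbf w_u^*\mathbf H_u\mathbf F_{\rm RF}$. The BS inverts the $U\times U$ matrix with rows $\widehat{\mathbf h}_u$ and takes $\mathbf f_u^{\rm BB}$ to be the $u$th column, scaled so that $\|\mathbf f_u\|=1$.

We use only two properties of the second stage:

$$\|\mathbf f_u\|=1,\qquad \widehat{\mathbf h}_n\mathbf f_u^{\rm BB}=0\quad\text{for all } n\ne u.\tag{3}$$

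## IV. Performance Analysis with Infinite-Resolution Codebooks

**Theorem 1** ([1, Theorem 1]). *Suppose that the precoders and combiners are produced by the two-stage algorithm, and that*

1. *every channel has a single path;*
2. *the beamsteering angles are unquantized;*
3. *every MS knows its channel;*
4. *the BS knows the effective channels exactly.*

*Let $M$ and $m$ be the squares of the largest and smallest singular values of $\mathbf A=[\mathbf a_1,\dots,\mathbf a_U]$. Then every user satisfies*

$$R_u\ge\log_2(1+\rho_uG),\qquad G=4\left(\frac Mm+\frac mM+2\right)^{-1}=\frac{4Mm}{(M+m)^2}.\tag{4}$$

**Proof.** By (1) and the Cauchy–Schwarz inequality, the first stage selects $\mathbf w_n=\mathbf a_{\rm MS}(\theta_n)$ and $\mathbf v_n=\mathbf a_n$, up to phase factors. By (3), each $\mathbf f_u$ is therefore a unit vector in the range of $\mathbf A$, with $\mathbf a_n^*\mathbf f_u=0$ for $n\ne u$. Hence $R_u=\log_2(1+\rho_u|\mathbf a_u^*\mathbf f_u|^2)$.

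The squared distance from $\mathbf f_u$ to the line $\mathbb C\mathbf a_u$ is $1-|\mathbf a_u^*\mathbf f_u|^2$. The vector $\mathbf A\mathbf A^*\mathbf f_u=\sum_n\mathbf a_n(\mathbf a_n^*\mathbf f_u)$ lies on that line, since only the term $n=u$ survives. Therefore

$$1-|\mathbf a_u^*\mathbf f_u|^2\;\le\;\Big\|\mathbf f_u-\frac{2}{M+m}\,\mathbf A\mathbf A^*\mathbf f_u\Big\|^2\;\le\;\Big(\frac{M-m}{M+m}\Big)^2=1-G.\tag{5}$$

The second inequality holds because, on the range of $\mathbf A$, every eigenvalue $\lambda$ of the Hermitian matrix $\mathbf A\mathbf A^*$ lies in $[m,M]$, so $|M+m-2\lambda|\le M-m$. Thus $|\mathbf a_u^*\mathbf f_u|^2\ge G$, which gives (4). $\square$

**Degenerate channels.** The proof covers every realization on which the algorithm is defined, namely those where all $\alpha_n\ne0$ and $\mathbf A$ has rank $U$. It needs no distribution on the angles. If $m=0$, the limiting value of $G$ is zero, and (4) holds for any precoder.

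For a uniform linear array with $U\le N_{\rm BS}$ and independent, continuously distributed angles, the rank is $U$ almost surely. Indeed, $\mathbf A$ is then a scaled Vandermonde matrix whose nodes are a finite-to-one function of the angles, so the nodes are almost surely distinct.

**Tightness.** For $U=2$, the trace gives $M+m=2$. The point of the line used in (5) is then the orthogonal projection of $\mathbf f_u$, and both eigenvalues are endpoints of $[m,M]$. Both inequalities in (5) are equalities, so (4) is the exact rate.

**Comparison with the earlier proof.** Put $\mathbf P=\mathbf A^*\mathbf A$. The proof in [1], completed by the argument of [6], has three steps after the beam selection:

1. Factor the effective channel and solve for the power normalization [1, Appendix A], to find that the gain is $1/[\mathbf P^{-1}]_{u,u}$.
2. Prove the matrix inequality $\mathbf P+Mm\,\mathbf P^{-1}\preceq(M+m)\mathbf I$.
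3. Take a diagonal entry and apply the arithmetic–geometric mean inequality.

Equation (5) replaces all three. It uses only that a line has no point closer than the orthogonal projection, and that every point of an interval is within half the length of the midpoint.

## V. Rate Loss with Limited Feedback

This section concerns the other theorem of [1] and is not needed for Theorem 1. The channels remain single-path, but now $U\ge2$ and the codebooks $\mathcal F,\mathcal W$ are finite, with ties broken by a fixed rule.

Each MS uses random vector quantization (RVQ): it reports the codeword closest in angle to $\overline{\mathbf h}_u$ among $2^B$ independent isotropic unit vectors. As in [10], different users have independent codebooks, so the second stage is defined almost surely. Write $R_u^{\rm Q}$ for the resulting rate (2), and keep $R_u$ for the rate in Theorem 1.

The theorem in [1, Sec. VI-A] asserts that

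$$\mathbb E\big[R_u-R_u^{\rm Q}\big]\le\log_2\frac{1+\bar\rho\,\big(1+\frac{U-1}{N_{\rm BS}}\big)\,2^{-B/(U-1)}}{|\overline\mu_{\rm BS}|^2\,|\overline\mu_{\rm MS}|^2},\tag{6}$$

where $\bar\rho=\mathbb E[\rho_u]$ and the denominator is a positive constant determined by the RF codebooks. The obstacle to (6) is that two users can select the same analog beam. In [11], this event is called beam conflict, and it is noted that no digital precoder can remove the resulting interference. The next result draws the consequence for (6).

**Proposition 2.** *Let $U=2$ and $|\alpha_1|=|\alpha_2|=1$. Let the arrays be uniform and linear with $N_{\rm BS}\ge2$, and let all angles be independent and uniform on $[0,2\pi]$. Fix any finite RF codebooks and take $B=\lceil\log_2\bar\rho\,\rceil$. As $\mathsf{SNR}\to\infty$, the left side of (6) tends to infinity while the right side stays bounded.*

**Proof.** See Appendix A. $\square$

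No other positive constant in the denominator can therefore repair (6). A bound of a similar form does hold if it may depend on the conditioning of the selected beams.

**Proposition 3.** *Fix channels for which the matrix with rows $\overline{\mathbf h}_1,\dots,\overline{\mathbf h}_U$ is invertible. Define*

$$\kappa=\frac{\sigma_{\max}^2(\mathbf F_{\rm RF})}{\sigma_{\min}^2(\mathbf F_{\rm RF})},\qquad \eta=\min\big\{\|\mathbf A^*\mathbf f\|^2:\ \mathbf f\in\operatorname{range}\mathbf F_{\rm RF},\ \|\mathbf f\|=1\big\}.$$

*Then, averaging over the RVQ codebooks,*

$$\mathbb E\big[R_u-R_u^{\rm Q}\big]\le\log_2\frac1{\mu_u^2\eta}+2\log_2\Big(1+\rho_u(U-1)\,\kappa\,2^{-B/(U-1)}\Big).\tag{7}$$

**Proof.** See Appendix B. $\square$

This is weaker than the claim (6), since it applies channel by channel and has larger constants. For each such channel, it keeps the design rule of [1], [10]: with $B\ge(U-1)\log_2\rho_u$ feedback bits, the loss stays bounded as the SNR grows.

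## VI. Conclusions

The single-path rate bound of [1] follows from one distance estimate, because $\mathbf A\mathbf A^*$ maps each zero-forcing beam onto the line of the intended user's array response. The precoder and its normalization never have to be computed. With finite RF codebooks, beam conflicts invalidate the average rate loss bound of [1], but its feedback scaling remains valid for each invertible effective channel. An average bound for an algorithm that avoids beam conflicts is left open.

## Appendix A

**Proof of Proposition 2.** Here $\rho_1=\rho_2=\bar\rho$. The codewords $\mathbf v_1,\mathbf v_2$ are independent and identically distributed on $\mathcal F$. They coincide with probability

$$p=\sum_{\mathbf v\in\mathcal F}\Pr(\mathbf v_1=\mathbf v)^2\ge\frac1{|\mathcal F|},$$

which depends on neither $\mathsf{SNR}$ nor $B$.

When they coincide, $\mathbf f_1$ and $\mathbf f_2$ are unit vectors on the same line. The signal and interference powers in (2) are then equal, so $R_u^{\rm Q}\le1$. In all cases $R_u^{\rm Q}\le\log_2(1+\bar\rho)$. Hence

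$$\mathbb E\big[R_u^{\rm Q}\big]\le p+(1-p)\log_2(1+\bar\rho).$$

By the Vandermonde argument in Section IV, $G>0$ almost surely. By Theorem 1, the ratio $R_u/\log_2(1+\bar\rho)$, which lies in $[0,1]$, tends to one almost surely. Bounded convergence gives

$$\mathbb E\big[R_u-R_u^{\rm Q}\big]\ge\big(p-o(1)\big)\log_2(1+\bar\rho)\longrightarrow\infty .$$

Meanwhile $\bar\rho\,2^{-B}\le1$, so the numerator in (6) is at most $5/2$. $\square$

## Appendix B

**Proof of Proposition 3.** The hypothesis implies that $\mu_u>0$ and that $\mathbf A^*\mathbf F_{\rm RF}$ is invertible. Thus $\kappa<\infty$ and $\eta>0$. Also $\eta\le1$, because the range of $\mathbf F_{\rm RF}$ contains a unit vector orthogonal to $U-1$ of the $\mathbf a_n$.

Let $\epsilon_n$ be the squared sine of the angle between $\overline{\mathbf h}_n$ and $\widehat{\mathbf h}_n$. For RVQ with $2^B$ codewords in $\mathbb C^U$, [10, Lemma 1] gives $\mathbb E[\epsilon_n]\le2^{-B/(U-1)}$. By unitary invariance, this holds for every fixed channel direction.

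The row $\mathbf a_n^*\mathbf F_{\rm RF}$ is parallel to $\overline{\mathbf h}_n$. Its component orthogonal to $\widehat{\mathbf h}_n$ thus has squared norm at most $\epsilon_n\sigma_{\max}^2(\mathbf F_{\rm RF})$. Since $\|\mathbf f_k^{\rm BB}\|\le1/\sigma_{\min}(\mathbf F_{\rm RF})$, property (3) yields

$$|\mathbf a_n^*\mathbf f_k|^2\le\kappa\,\epsilon_n\qquad(k\ne n).$$

The interference $X=\sum_{n\ne u}|\mathbf a_u^*\mathbf f_n|^2$ and the leakage $Y=\sum_{n\ne u}|\mathbf a_n^*\mathbf f_u|^2$ therefore both have mean at most $(U-1)\kappa\,2^{-B/(U-1)}$.

Put $g=|\mathbf a_u^*\mathbf f_u|^2$ and $r=\rho_u\mu_u^2$. Since $g+Y=\|\mathbf A^*\mathbf f_u\|^2\ge\eta$, equation (2) gives

$$2^{R_u^{\rm Q}}\ge\frac{1+rg}{1+rX}\ge\frac{1+r\eta}{(1+rX)(1+rY)}\ge\frac{\mu_u^2\eta\,(1+\rho_u)}{(1+\rho_uX)(1+\rho_uY)}.$$

Use $R_u\le\log_2(1+\rho_u)$, take logarithms, and apply Jensen's inequality to the terms in $X$ and $Y$. This gives (7). $\square$
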